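\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
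\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\RPC}{\mathbf{RPC}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\step}[1]{\par\smallskip\textsc{#1.}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}

\title{Universal tropicalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Chan, Ulirsch, and Wise constructed a strict, smooth, and surjective morphism from the moduli stack of logarithmic curves to the moduli stack of tropical curves. We prove that it is universal: every morphism from its source to a tropical moduli problem factors uniquely through it. This follows from a criterion in terms of fundamental groups of strata.

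We then extend the result from tropical curves to all finite connected cone stacks. In characteristic zero each of them is the universal tropicalization of a logarithmically smooth projective variety, and we determine exactly which dimensions this variety can have.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Fix an algebraically closed field $k$ and integers $g,n\geq 0$ with $2g-2+n>0$. Tropical curves record the combinatorics of the boundary of $\cMbar_{g,n}$. Abramovich, Caporaso, and Payne \cite{ACP} made this precise by identifying their moduli space with a non-Archimedean skeleton. Cavalieri, Chan, Ulirsch, and Wise \cite{CCUW} promoted this space to a cone stack $\cM_{g,n}^{\trop}$. They also defined a functor $a^*$ that turns a category fibered in groupoids over the category $\RPC$ of rational polyhedral cones into a stack over logarithmic schemes. By \cite[Theorem 4]{CCUW}, passing to dual graphs gives a strict, smooth, and surjective morphism
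\[
\trop_{g,n}\colon \cM_{g,n}^{\log}\longrightarrow a^*\cM_{g,n}^{\trop}.
\]

These three properties do not determine the target. They are shared by the morphism to the canonical Artin fan of \cite{AW,ACMW}, which is initial among strict morphisms to Artin fans with faithful monodromy. That construction is not functorial \cite[Section 5.4]{ACMUW}. For curves, Ulirsch \cite[Theorem 1.3]{Uli} showed that it produces a coarsening of $\cM_{g,n}^{\trop}$, which forgets, for instance, the automorphism reversing a loop. Recent work in logarithmic intersection theory therefore treats the tropicalization as an auxiliary choice (see \cite[Section 2.3]{HMPPS} and \cite[Section 3]{PRSS}).

\subsection*{A universal property}
In this article we show that $\cM_{g,n}^{\trop}$, with all of its automorphisms, is intrinsic to $\cM_{g,n}^{\log}$. Let $X$ be a logarithmic Deligne--Mumford stack of finite type over $k$. By a \emph{tropicalization} of $X$ we mean a strict, smooth, and surjective morphism $\phi\colon X\to a^*\cC$, where $\cC$ is a cone stack with finitely many cones and finite automorphism groups. We call $\phi$ \emph{universal} if
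\begin{equation}\label{eq:universal}
\Hom(\cC,\cD)\longrightarrow \Hom(X,a^*\cD),\qquad h\longmapsto a^*h\circ\phi,
\end{equation}
is an equivalence of groupoids for every category $\cD$ fibered in groupoids over $\RPC$. Here $\cD$ need not be representable, and the morphisms on the right need not be strict. A universal tropicalization is unique up to equivalence.

\begin{maintheorem}\label{thm:curves}
In every characteristic, the tropicalization $\trop_{g,n}$ is universal. The same holds for finite products of these morphisms, and for their base changes along subdivisions.
\end{maintheorem}

Thus any construction that attaches tropical objects to families of stable logarithmic curves, compatibly with base change, depends only on the dual tropical curve. In particular, every logarithmic morphism from $\cM_{g,n}^{\log}$ to a stack with a chosen tropicalization has a unique tropical counterpart. For the forgetful morphism this counterpart is the one constructed in \cite{CCUW}.

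\subsection*{Framed strata}
To each cone $\alpha$ of $\cC$ we attach a finite morphism $X^\alpha\to X$, the \emph{framed stratum}. It parametrizes a point of $X$ together with an identification of $\alpha$ with a face of the cone at that point. Such covers of normalized strata are familiar from logarithmic intersection theory (see e.g.\ \cite{PRSS}).

\begin{maintheorem}\label{thm:criterion}
A tropicalization $X\to a^*\cC$ is universal if and only if every framed stratum $X^\alpha$ is simply connected.
\end{maintheorem}

The framed strata of $\cM_{g,n}^{\log}$ are the domains of the clutching morphisms. So Theorem \ref{thm:criterion} reduces Theorem \ref{thm:curves} to the known fact that the stacks $\cMbar_{g,n}$ are simply connected \cite{BP}.

\subsection*{Realizing cone stacks}
Theorem \ref{thm:curves} raises the question of which other cone stacks are universal tropicalizations of proper spaces. The answer is that all finite ones are, and that the source can be taken to be a projective variety.

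\begin{maintheorem}\label{thm:realization}
Suppose that $k$ has characteristic zero. Let $\cC$ be a finite connected cone stack and let $d\geq 0$.
\begin{enumerate}[(i)]
\item There is a projective variety $X$ of dimension $d$ with a tropicalization $X\to a^*\cC$ whose fibers are connected if and only if all cones of $\cC$ have dimension at most $d$, and those with a nontrivial automorphism have dimension at most $d-1$.
\item There is a projective variety $X$ of dimension $d$ with a universal tropicalization $X\to a^*\cC$ if and only if all cones of $\cC$ have dimension at most $d$, and those with a nontrivial automorphism have dimension at most $d-2$.
\end{enumerate}
Both statements also hold if the characteristic of $k$ exceeds a bound depending on $\cC$ and $d$.
\end{maintheorem}

For example, if $g\geq1$ then some trivalent graph has a loop. Hence $\cM_{g,n}^{\trop}$ is the universal tropicalization of a projective variety of dimension $d$ exactly when $d\geq 3g-1+n$.

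The closest earlier result is due to Koll\'ar \cite[Theorem 1]{Kol14}. He realizes every finite simplicial complex, in the optimal dimension, as the dual complex of a simple normal crossing divisor with rational strata. At the other extreme, if $\cC$ is a point with automorphism group $G$, then (ii) is the Godeaux--Serre theorem that $G$ is the fundamental group of a smooth projective variety \cite{Ser}. Our concern is with arbitrary cones and arbitrary automorphism groups. In this generality $a^*\cC$ need not be a quotient stack, and there may be no Cartier divisors on the boundary to work with. For instance, take a three-dimensional cone whose four primitive ray generators satisfy $2v_1+v_3=v_2+v_4$, and identify the four rays. The result has no nonzero piecewise linear function.

The proof of Theorem \ref{thm:realization} has three steps. In Section \ref{sec:affine} we build an affine variety over $a^*\cC$ with simply connected fibers, one stratum at a time. Here we combine an algebraization theorem of Alper, Hall, Halpern-Leistner, and Rydh \cite{AHHR} with a dilatation in the manner of N\'eron and Elkik \cite{Elk}. In Section \ref{sec:compact} we compactify this variety without creating new strata. W\l odarczyk \cite{Wlo} constructed such compactifications for strict toroidal embeddings that satisfy an extendability condition on Cartier divisors. We can assume neither strictness nor extendability, so we give a different construction, which allows orbifold points. In Section \ref{sec:projective} we remove the orbifold points by the method of Serre and Kresch--Vistoli \cite{KV} and cut down to dimension $d$. As in \cite{Kol14}, superfluous strata are then removed by blowing up.

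\subsection*{Further questions}
We do not prove the existence statements of Theorem \ref{thm:realization} in small positive characteristic, because Section \ref{sec:compact} uses resolution of singularities and tame ramification. There we only obtain an affine realization with connected fibers (Proposition \ref{prop:affine}).

\part{The universal property}

\section{Cone stacks and framed strata}\label{sec:strata}

This section fixes notation and introduces framed strata. All logarithmic structures are fine and saturated, and varieties are irreducible. A Deligne--Mumford stack is \emph{simply connected} if it is nonempty and connected and has no nontrivial connected finite \'etale cover. An \emph{\'etale neighborhood} of a closed substack is an \'etale morphism that is an isomorphism over it.

\subsection{Cone stacks and Artin fans}
By \cite[Section 2.2]{CCUW}, a cone stack $\cC$ is determined by the category $\Sigma$ of strict morphisms from cones to $\cC$. The categories that arise are those fibered in groupoids over the category of cones and face morphisms. We call the objects $\alpha$ of $\Sigma$ the \emph{cones of $\cC$}. We write $\sigma_\alpha$ for the underlying cone, $S_\alpha$ for its dual monoid, $V_\alpha=\Spec k[S_\alpha]$ for its toric variety, and $T_\alpha$ for the dense torus. We also set
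\[
\dim\alpha=\dim\sigma_\alpha,\qquad \cA_\alpha=[V_\alpha/T_\alpha],\qquad G_\alpha=\Aut(\alpha),\qquad H_\alpha=T_\alpha\rtimes G_\alpha .
\]
The group $G_\alpha$ need not act faithfully on $\sigma_\alpha$.

From now on $\cC$ is \emph{finite}, meaning that $\Sigma$ is equivalent to a finite category, and we replace $\Sigma$ by a skeleton. We say that $\cC$ is \emph{connected} if it has exactly one cone of dimension zero.

Every morphism from a cone to $\cC$ has an initial factorization through an object of $\Sigma$ \cite[Lemma 2.18]{CCUW}. So $\cC$ is the $2$-colimit of its cones, and for every $\cD$ we have
\begin{equation}\label{eq:limit}
\Hom(\cC,\cD)\simeq\varprojlim_{\alpha\in\Sigma}\cD(\sigma_\alpha).
\end{equation}

We write $\cA=a^*\cC$. By \cite[Section 6]{CCUW} this is a quasi-separated algebraic stack of finite type. It is the colimit of the $\cA_\alpha$, and the morphisms $\cA_\alpha\to\cA$ are representable and \'etale. It has one point for each cone $\alpha$, and $\alpha$ specializes to $\beta$ exactly when there is a morphism $\alpha\to\beta$. The residual gerbe at $\alpha$ is the locally closed substack $\B H_\alpha$, and its preimage in $\cA_\alpha$ is the closed point $\B T_\alpha$.

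Let $X$ be a Deligne--Mumford stack of finite type with a morphism $\phi\colon X\to\cA$. We always give $X$ the logarithmic structure for which $\phi$ is strict. The \emph{fiber} of $\phi$ over $\alpha$ is $X_\alpha=X\times_{\cA}\Spec k$, formed along the origin of $V_\alpha$. The \emph{stratum} of $\alpha$ is $X\times_\cA\B H_\alpha$.

\subsection{Framed strata}
For $u\colon\alpha\to\beta$ in $\Sigma$, let $\overline O(u)\subseteq\cA_\beta$ be the closure of the orbit that corresponds to the face $u(\sigma_\alpha)$. Given $w\colon\beta'\to\beta$, this closure meets the open substack $\cA_{\beta'}$ exactly when $u=wu'$ for some $u'$. In that case $u'$ is unique and the intersection is $\overline O(u')$. Hence, for fixed $\alpha$, the finite morphisms
\[
\coprod_{u\in\Hom(\alpha,\beta)}\overline O(u)\longrightarrow\cA_\beta
\]
glue to a finite morphism $\cA^\alpha\to\cA$.

\begin{definition}
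The \emph{framed stratum} of $\alpha$ is $X^\alpha=X\times_\cA\cA^\alpha$, with its projection $\nu_\alpha\colon X^\alpha\to X$. We write $X^\alpha_\circ=X\times_\cA\B T_\alpha$ for the open substack of $X^\alpha$ that lies over the point $\alpha$.
\end{definition}

The geometric fiber of $\nu_\alpha$ at a point over $\beta$ is the set $\Hom(\alpha,\beta)$. By composition, a morphism $\alpha'\to\alpha$ induces a morphism $X^\alpha\to X^{\alpha'}$ over $X$.

\begin{lemma}\label{lem:strata}
Suppose that $\phi$ is smooth.
\begin{enumerate}[(i)]
\item The stack $X^\alpha$ is normal, and $X^\alpha_\circ$ is smooth and dense in it. If $X$ has pure dimension $d$, then $X^\alpha$ has pure dimension $d-\dim\alpha$.
\item If one of $X_\alpha$, $X^\alpha_\circ$, $X^\alpha$ is connected, then all are. If one of them is simply connected, then so are those that follow it in this list.
\item The group $G_\alpha$ acts freely on the geometric fibers of $\nu_\alpha$.
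\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the corresponding facts about orbit closures in toric varieties. For (ii), note that $X_\alpha\to X^\alpha_\circ$ is a $T_\alpha$-torsor. The connected components of a normal stack are unchanged on passing to a dense open substack, or to a torsor under a torus. Apply this to $X^\alpha$, to $X^\alpha_\circ$, and to their finite \'etale covers. Part (iii) holds because $\Sigma$ is fibered in groupoids and face morphisms are injective.
\end{proof}

\section{Morphisms to tropical moduli problems}\label{sec:morphisms}

In this section we describe all morphisms $X\to a^*\cD$ in terms of framed strata, and we deduce Theorem \ref{thm:criterion}. For a groupoid $\sK$ we write $\Gamma(Y,\sK)$ for the sections over $Y$ of the constant \'etale stack with value $\sK$.

\begin{lemma}\label{lem:constant}
Let $Y$ be a normal Deligne--Mumford stack of finite type.
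\begin{enumerate}[(i)]
\item If $U\subseteq Y$ is open and dense, then $\Gamma(Y,\sK)\to\Gamma(U,\sK)$ is fully faithful.
\item If $Y$ is simply connected, then $\sK\to\Gamma(Y,\sK)$ is an equivalence for all $\sK$. Conversely, if it is an equivalence for all finite $\sK$, then $Y$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
A locally constant sheaf on $Y$ is a disjoint union of finite \'etale covers. Indeed, its total space is normal, so each connected component is irreducible and has finite generic fiber, and the cardinality of the fibers is locally constant. By normality, sections of such a sheaf over $U$ extend uniquely to $Y$. Applied to sheaves of isomorphisms, this gives (i).

For (ii), write $\sK\simeq\coprod\B G_i$. If $Y$ is nonempty and connected, then $\Gamma(Y,\sK)$ is the disjoint union of the groupoids of $G_i$-torsors. If $Y$ is simply connected, these torsors are trivial by the first paragraph. For the converse, take for $\sK$ a set with two elements, and then the classifying groupoids of finite groups.
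\end{proof}

\subsection{A formula for morphisms}
Fix $\phi\colon X\to\cA$ and a category $\cD$ fibered in groupoids over $\RPC$. Recall from \cite[Sections 5.2 and 6.2]{CCUW} that $\cD$ extends to all sharp saturated monoids compatibly with filtered colimits, and that $a^*\cD$ is the stackification of $U\mapsto\cD(\Gamma(U,\Mbar_U))$ in the strict \'etale topology.

For $U$ \'etale over $X$, let $\cG(U)$ be the groupoid of the following data:
\begin{itemize}
\item an object $s_\alpha$ of $\Gamma(U^\alpha,\cD(\sigma_\alpha))$ for every cone $\alpha$, and
\item an isomorphism $w^*s_\alpha\cong s_{\alpha'}|_{U^\alpha}$ in $\Gamma(U^\alpha,\cD(\sigma_{\alpha'}))$ for every $w\colon\alpha'\to\alpha$, compatibly with composition.
\end{itemize}

\begin{proposition}\label{prop:formula}
There is an equivalence $\Hom(U,a^*\cD)\simeq\cG(U)$, natural in $U$ and $\cD$. For $h\colon\cC\to\cD$, it sends $a^*h\circ\phi$ to the family of constant sections $h|_{\sigma_\alpha}$.
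\end{proposition}

\begin{proof}
At every point of $\overline O(u)\subseteq\cA_\beta$, the restriction map $u^*\colon S_\beta\to S_\alpha$ factors through the characteristic monoid. These maps glue to a homomorphism from $\nu_\alpha^{-1}\Mbar_X$ to the constant sheaf $S_\alpha$. So each connected component of $U^\alpha$ determines a homomorphism $\Gamma(U,\Mbar_U)\to S_\alpha$, and these define a functor $\cD(\Gamma(U,\Mbar_U))\to\cG(U)$. Now $\cG$ is a stack, since it is a finite $2$-limit of direct images of constant stacks. We therefore obtain a morphism $a^*\cD\to\cG$ of stacks on the small \'etale site of $X$.

We check on stalks that it is an equivalence. Let $x$ be a geometric point of $X$ over $\beta$, and choose a lift of $\phi(x)$ to $\cA_\beta$. The stalk of $a^*\cD$ is $\cD(\Mbar_{X,x})=\cD(\sigma_\beta)$. As $\nu_\alpha$ is finite, its base change to the strict henselization at $x$ is a disjoint union of strictly henselian local schemes, indexed by $\Hom(\alpha,\beta)$. Hence the stalk of $\nu_{\alpha*}\sK$ is $\sK^{\Hom(\alpha,\beta)}$. Stalks commute with finite $2$-limits, so $\cG_x$ is the groupoid of pseudonatural transformations from $\Hom(-,\beta)$ to $\alpha\mapsto\cD(\sigma_\alpha)$. Our morphism sends $s\in\cD(\sigma_\beta)$ to the transformation $u\mapsto u^*s$. It is an equivalence by the $2$-Yoneda lemma.

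Finally, on the chart $\cA_\beta$ the morphism $a^*h$ is given by the object $h|_{\sigma_\beta}$. Its image on $\overline O(u)$ is $u^*(h|_{\sigma_\beta})\cong h|_{\sigma_\alpha}$, compatibly with changes of chart. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Suppose that all $X^\alpha$ are simply connected. By Lemma \ref{lem:constant}, the constant sections identify $\varprojlim_\alpha\cD(\sigma_\alpha)$ with $\cG(X)$. Together with \eqref{eq:limit} and Proposition \ref{prop:formula}, this shows that \eqref{eq:universal} is an equivalence.

Conversely, suppose that $\phi$ is universal. Fix a cone $\alpha$ and a finite groupoid $\sK$. The presheaf $\beta\mapsto\sK^{\Hom(\alpha,\beta)}$ defines a category fibered in groupoids over $\Sigma$, and hence a cone stack $\cD$ with a strict morphism to $\cC$. Apply universality to both $\cD$ and $\cC$, and take fibers over the identity of $\cC$. We find that sections of $\cD\to\cC$ are equivalent to lifts of $\phi$ to $a^*\cD$.

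The sections form the groupoid $\varprojlim_\beta\sK^{\Hom(\alpha,\beta)}$. This is equivalent to $\sK$ by evaluation at $\mathrm{id}_\alpha$, which is initial among morphisms out of $\alpha$. The lifts form a stack on $X$ whose stalk at a point over $\beta$ is $\sK^{\Hom(\alpha,\beta)}$. Taking the component $s_\alpha$ and evaluating at $\mathrm{id}_\alpha$ gives a morphism from this stack to $\nu_{\alpha*}\sK$, which is an equivalence on stalks. Thus $\sK\to\Gamma(X^\alpha,\sK)$ is an equivalence, and $X^\alpha$ is simply connected by Lemma \ref{lem:constant}. \qed

\medskip
The next consequence of Proposition \ref{prop:formula} will be used for gluing in Section \ref{sec:compact}.

\begin{lemma}\label{lem:unique}
Let $\phi_1,\phi_2\colon X\to\cA$ be smooth, and let $U\subseteq X$ be an open substack that is dense in every fiber of both morphisms. Then every isomorphism $\phi_1|_U\cong\phi_2|_U$ extends uniquely to $X$.
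\end{lemma}

\begin{proof}
The logarithmic structure defined by $\phi_i$ is the sheaf of functions that are invertible away from its boundary divisor \cite[Theorem 11.6]{Kat94}. That divisor is the closure of its intersection with $U$, so the two logarithmic structures agree. Since they are subsheaves of $\cO_X$, isomorphisms of the underlying morphisms automatically respect them. It is therefore enough to show that $\Hom(X,a^*\cC)\to\Hom(U,a^*\cC)$ is fully faithful. Form framed strata using $\phi_1$. Each $U^\alpha$ is dense in $X^\alpha$, so the claim follows from Proposition \ref{prop:formula} and Lemma \ref{lem:constant}(i).
\end{proof}

\section{The moduli space of curves}\label{sec:curves}

We now verify the criterion of Theorem \ref{thm:criterion} for $X=\cM_{g,n}^{\log}$. Its underlying stack is $\cMbar_{g,n}$ \cite{Kat00}. By \cite[Section 3.4]{CCUW}, the cones of $\cM_{g,n}^{\trop}$ are the stable graphs $\Delta$, and $G_\Delta$ is the full automorphism group of the graph. We write $h(v)$ and $n(v)$ for the genus and valence of a vertex $v$.

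\begin{lemma}\label{lem:clutching}
The framed stratum $X^\Delta$ is isomorphic to $\prod_{v}\cMbar_{h(v),n(v)}$.
\end{lemma}

\begin{proof}
The clutching morphism from the product to $\cMbar_{g,n}$ is representable and finite \cite{Knu}. So both stacks are normal and finite over $\cMbar_{g,n}$, and in both the preimage of the stratum of $\Delta$ is dense. Over this stratum, both are the $\Aut(\Delta)$-torsor of identifications of the dual graph with $\Delta$. Hence both are the normalization of $\cMbar_{g,n}$ in that torsor.
\end{proof}

The following fact is well known over $\mathbb C$ (see \cite{BP}). We recall the argument in order to cover all characteristics.

\begin{lemma}\label{lem:simply}
Every finite product $Y$ of stacks $\cMbar_{h,m}$ is simply connected.
\end{lemma}

\begin{proof}
Over $\mathbb C$, the fundamental group of $Y$ is a quotient of that of its interior, which is a product of pure mapping class groups. These are generated by Dehn twists. A Dehn twist is represented by a small loop around a branch of the boundary, so it is trivial in $Y$. This settles characteristic zero, since any cover is defined over an algebraically closed subfield that embeds in $\mathbb C$.

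In positive characteristic, $Y$ is the special fiber of a smooth proper stack over the Witt vectors of $k$. A connected finite \'etale cover of $Y$ lifts to this stack, by the Grothendieck existence theorem for proper stacks \cite[Theorem 1.4]{Ols}. The lift is smooth and proper, so its geometric generic fiber is connected \cite[Theorem 4.17]{DM}. Its degree is therefore one.
\end{proof}

\begin{lemma}\label{lem:subdivision}
Let $X\to a^*\cC$ be a tropicalization whose framed strata are smooth and simply connected, and let $\cC'\to\cC$ be a subdivision. Then the framed strata of $X'=X\times_{a^*\cC}a^*\cC'$ are simply connected.
\end{lemma}

\begin{proof}
Let $\alpha'$ be a cone of $\cC'$ whose interior lies in the interior of the cone $\alpha$ of $\cC$. By normality, $X'^{\alpha'}\to X$ lifts to a proper representable morphism $X'^{\alpha'}\to X^\alpha$. Over $X^\alpha_\circ$ this is a bundle of complete toric varieties with torus $T_\alpha/T_{\alpha'}$. These are normal, proper, and rational, hence simply connected. By the homotopy sequence \cite[X.1.4]{SGA}, a finite \'etale cover of $X'^{\alpha'}$ is therefore pulled back, over $X^\alpha_\circ$, from a cover of $X^\alpha_\circ$.

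On an \'etale chart of $X^\alpha$ the bundle has a rational section, which extends over the points of codimension one by properness. So the cover of $X^\alpha_\circ$ is unramified in codimension one. By purity it extends to $X^\alpha$, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The morphism $\trop_{g,n}$ is a tropicalization by \cite[Theorem 4]{CCUW}. A finite product of tropicalizations is a tropicalization, and its framed strata are products of framed strata. Now combine Lemmas \ref{lem:clutching}, \ref{lem:simply}, and \ref{lem:subdivision} with Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
Theorem \ref{thm:curves} does not extend to all logarithmically \'etale targets. In characteristic zero, let $\Gm$ act on $\A^1$ with weight two. The discriminant is a section of the square of a line bundle on $\cMbar_{1,1}$, so it defines a strict morphism $\cM_{1,1}^{\log}\to[\A^1/\Gm]$. This does not factor through $a^*\cM_{1,1}^{\trop}$. There the line bundle of the boundary has odd weight at the closed point, and so has no square root.
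\end{remark}

\part{Realization of cone stacks}

\section{Affine realizations}\label{sec:affine}

In this section we construct an affine scheme over $\cA$ with simply connected fibers. Enumerate the cones of $\cC$ as $\alpha_1,\alpha_2,\ldots$ in order of non-increasing dimension, and let $\cY_i\subseteq\cA$ be the reduced closed substack with points $\alpha_1,\ldots,\alpha_i$. Both this section and the next proceed by induction on $i$.

\subsection{Rescaling \'etale neighborhoods}
We begin with a form of Hensel's lemma. It says that an \'etale neighborhood defined away from a divisor extends across that divisor once the normal directions have been rescaled. For $s\in\mathbb Z$ and an ideal $J\subseteq R'$, we also write $e^sJ$ for the corresponding submodule of $R'_e$.

\begin{lemma}\label{lem:hensel}
Let $R$ be a ring, $e\in R$, and $I\subseteq R$ an ideal. Let $B$ be an \'etale $R_e$-algebra with $B/IB=R_e/I_e$. There are integers $n_0$ and $c(b)$, for $b\in IB$, with the following property. Let $n\geq n_0$, and let $J$ be an ideal in an $R$-algebra $R'$ such that $IR'\subseteq e^nJ$ and $(R',eJ)$ is a henselian pair. Then there is an $R$-algebra homomorphism $\theta\colon B\to R'_e$ with
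\[
\theta(b)\in e^{\,n-c(b)}J\qquad\text{for all }b\in IB.
\]
\end{lemma}

\begin{proof}
Write $B=R_e[z_1,\ldots,z_m]/(P_1,\ldots,P_m)$ with invertible Jacobian \cite[Tag 00U9]{Stacks}. After a translation, we have $z_i\in IB$. Then $P(0)$ has entries in $I_e$, and the Jacobian matrix at $0$ has an inverse $L$ modulo $I_e$. Thus
\[
LP=p+(1+Q)z+h(z),
\]
where $p$ and $Q$ have entries in $I_e$ and $h$ has order at least two. Choose $s\geq0$ such that $e^sp$ and $e^sQ$ come from $I$, and $e^sh$ comes from $R[z]$. Put $n_0=2s+1$.

Substitute $z=e^{n-s-1}z'$ and divide by $e^{n-s-1}$. The result comes from a system of equations over $R'$. Modulo $eJ$, this system has the solution $z'=0$, at which its Jacobian is the identity. It therefore has a solution with entries in $eJ$. The matrix $1+Q$, and hence $L$, is invertible over $R'_e$. So we obtain a solution of $P=0$ with entries in $e^{n-s}J$, which defines $\theta$. Every $b\in IB$ is a polynomial in $z$ over $R_e$ with constant term in $I_e$, and this gives the estimate.
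\end{proof}

\subsection{Adding one stratum at a time}
We use two published results.
\begin{itemize}
\item Let $\cY$ be a quasi-separated algebraic stack with affine stabilizers and $\cY'$ a closed substack. Every smooth morphism from an affine scheme to $\cY'$ is the base change of a smooth morphism from an affine scheme to $\cY$ \cite[Theorem 1.2]{AHHR}.
\item Let $N_1\subseteq N_2$ be an open immersion and $N_1\to Y$ an \'etale morphism of algebraic spaces. Their pushout in algebraic stacks exists and is an algebraic space. It contains $Y$ as an open subspace, and $N_2$ is an \'etale neighborhood of the complement $N_2\smallsetminus N_1$ of $Y$ \cite[Theorem C]{Ryd}.
\end{itemize}

\begin{proposition}\label{prop:affine}
There is an affine scheme $U$ with a smooth morphism $U\to\cA$ whose fibers are rational varieties. In characteristic zero, the fibers can also be taken to be simply connected.
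\end{proposition}

\begin{proof}
Suppose that $U_{i-1}\to\cY_{i-1}$ has these properties, starting with $U_0=\emptyset$. We construct $U_i\to\cY_i$. Put $H=H_{\alpha_i}$, so that $\cY_i\smallsetminus\cY_{i-1}=\B H$. By the first result above, $U_{i-1}$ extends to a smooth morphism $W=\Spec A\to\cY_i$. We have no control over its fiber at $\alpha_i$, so we will replace most of that fiber.

\step{A model for the new stratum}
Embed $H$ in some $\SL_r$. The quotient $Y_0=\SL_r/H$ is smooth and affine, and $Y_0\to\B H$ has fiber $\SL_r$. The scheme $W\smallsetminus U_{i-1}$ is smooth over $k$. Choose $f\in A$ vanishing on $U_{i-1}$ such that $W_f$ is dense in $W\smallsetminus U_{i-1}$. Since $\SL_r$-torsors are Zariski locally trivial, we may shrink $W_f$ so that $W_f\to\B H$ lifts to $\ell\colon W_f\to Y_0$. We may also assume that $\Omega_{W_f}$ and $\ell^*\Omega_{Y_0}$ are free on each component.

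We make two further changes to $W$. First we add a component $Y_1\times\A^1$, where $Y_1\subseteq Y_0$ is a nonempty affine open subset with $\Omega_{Y_1}$ free. On it we let $\ell$ and $f$ be the two projections. Then we multiply the connected components of $W$ by affine spaces, so that $W\to\cY_i$ has constant relative dimension.

Let $a_1,\ldots,a_m$ generate the algebra $A$. Consider the closed immersion over $\B H$
\[
(\ell,a_1,\ldots,a_m,f)\colon W_f\longrightarrow Y=Y_0\times\A^m\times\Gm ,
\]
and write $x_1,\ldots,x_m,t$ for the coordinates on the last two factors. Its conormal module is stably free. Appending zeros to the list of generators adds free summands to it. So we may assume that it has a basis $g_1,\ldots,g_c$, with $g_j\in\cO(Y)$.

The smooth affine morphism $Y\times_{\B H}W_f\to Y$ has a section over $W_f$. This section extends to an affine \'etale neighborhood $N=\Spec B$ of $W_f$ in $Y$ \cite[Tag 07M7]{Stacks}. We obtain a retraction $\rho\colon N\to W_f$ over $\B H$. The morphism
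\[
(\rho,g_1,\ldots,g_c)\colon N\longrightarrow W_f\times\A^c=\Spec A_f[u_1,\ldots,u_c]
\]
is \'etale along $W_f$. After shrinking $N$, it is an \'etale neighborhood of the zero section.

\step{Gluing}
Apply Lemma \ref{lem:hensel} with $R=A[u]$, $I=(u)$, and $e=f$. For $R'$ take the henselization of $A[u']$ along $(f)$, with $u=f^nu'$ and $J=(u')$. The homomorphism $\theta$ is defined over some affine \'etale neighborhood $N'$ of $\{f=0\}$ in $\Spec A[u']$. It gives a morphism $N'_f\to N$ between schemes \'etale over $\Spec A_f[u]=\Spec A_f[u']$. Hence we have an \'etale morphism $\pi\colon N'_f\to Y$ over $\B H$.

The functions $x_j-a_j$ and $t-f$ lie in $IB$. So for large $n$, and after shrinking $N'$, the function $\pi^*x_j$ extends to a function on $N'$ that is congruent to $a_j$ modulo $f$. Likewise $\pi^*t$ extends to $\epsilon f$, where $\epsilon$ is a unit congruent to $1$ modulo $f$. It follows that $\pi^*(g_j/t^n)$ extends to $\epsilon^{-n}u'_j$.

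Let $W'$ be the pushout of $\pi$ and $N'_f\subseteq N'$. The morphisms $Y\to\B H\subseteq\cY_i$ and $N'\to W\to\cY_i$ glue to a smooth morphism $W'\to\cY_i$. The functions $t$, $x_j$, and $g_j/t^n$ extend to $W'$, and
\[
\{t\neq0\}=Y,\qquad \{t=0\}=\Spec\,(A/f)[u'].
\]
For large $s$, the functions $t^sh$ extend as well, where $h$ runs through a finite set of generators of $\cO(Y)$. All these functions define a morphism from $W'$ to an affine space. It is a closed immersion over $\{t\neq0\}$ and over $\{t=0\}$, so it is a monomorphism of finite type. By Zariski's main theorem, $W'$ is a quasi-affine scheme.

\step{The fibers}
Over $\cY_{i-1}$, the fibers of $W'$ are products of those of $U_{i-1}$ with affine spaces. The fiber over $\alpha_i$ is smooth and contains $\SL_r\times\A^m\times\Gm$ as an open subset. This subset is dense by the choice of $f$, so the fiber is a rational variety. In characteristic zero, every connected finite \'etale cover of this subset is obtained by extracting a root of $t$. Because of the component $Y_1\times\A^1$, the function $t$ vanishes to order one along some divisor of the fiber. So no nontrivial cover extends, and the fiber is simply connected.

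Finally, by Jouanolou's trick \cite{Jou} there is a torsor $U_i\to W'$ under a vector bundle with $U_i$ affine. Passing to it preserves the required properties of the fibers.
\end{proof}

\section{Compactification over an Artin fan}\label{sec:compact}

In this section $k$ has characteristic zero. Our goal is to compactify a smooth morphism to $\cA$ without creating new strata. We call a proper Deligne--Mumford stack \emph{projective} if its coarse space is projective and it carries a vector bundle on whose fibers all stabilizers act faithfully (compare \cite{Kre}). This property is preserved by blowups, projective bundles, and root stacks along effective Cartier divisors.

\begin{proposition}\label{prop:compact}
Let $U$ be a dense open subset of a projective variety $X_0$, and let $\phi\colon U\to\cA$ be smooth. There is a composition of blowups and root stacks $\cX\to X_0$, which is an isomorphism over $U$, such that $\phi$ extends to a smooth morphism $\cX\to\cA$ with $U$ dense in every fiber. Moreover, we can arrange the following.
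\begin{enumerate}[(a)]
\item If $G_\alpha$ is trivial whenever $\dim\alpha\geq r$, then $\cX$ has trivial stabilizers over these cones.
\item If $\phi$ extends to a morphism $X_0\to\cA$ that sends $X_0\smallsetminus U$ to cones with trivial automorphism group, then $\cX$ is a projective variety.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\cX=X_0$. We repeatedly modify $\cX$ away from $U$ and enlarge $U$, keeping $\phi$ smooth and the old $U$ dense in every fiber. At the $i$-th step we arrange that $\phi^{-1}(\cY_i)$ is closed in $\cX$. After the last step $U$ is closed and dense, so $U=\cX$.

Suppose, then, that $K=\phi^{-1}(\cY_{i-1})$ is closed in $\cX$. Put $\alpha=\alpha_i$, and drop the subscript from $S_\alpha$, $V_\alpha$, $T_\alpha$, $G_\alpha$, and $H_\alpha$. The stratum $Z$ of $\alpha$ is smooth and closed in $U\smallsetminus K$, and it carries an $H$-torsor $P$. We write $\Zbar$ for its closure in $\cX\smallsetminus K$.

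\step{Step 1: extending the torsor}
After a blowup, $\cX\smallsetminus U$ is the support of an effective Cartier divisor $E$. We keep the name $E$ for its pullbacks. Functorial resolution of singularities \cite{Tem} applies to Deligne--Mumford stacks. It gives a sequence of blowups of $\Zbar$, with centers over $E$, after which $\Zbar$ is smooth and $\Zbar\smallsetminus Z$ is a simple normal crossing divisor $\sum D_j$. We blow up the same centers in $\cX$. Next we blow up each $D_j$ in $\cX$. This does not change $\Zbar$, and it produces Cartier divisors $E_j$, supported on $E$, with $E_j|_{\Zbar}=D_j$.

Take roots of order $|G|$ along the $E_j$. The stack $\Zbar$ stays smooth. By Abhyankar's lemma, the $G$-torsor $Z'=P/T$ extends to a $G$-torsor $\Zbar'\to\Zbar$. The $T$-torsor $P\to Z'$ extends to $\Zbar'$, since line bundles extend on a smooth stack. Its extensions have no automorphisms that are trivial over $Z'$. They form a principal homogeneous set under $\Hom(S^{\rm gp},\Div)$, where $\Div$ is the group of divisors supported on $\Zbar'\smallsetminus Z'$.

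The group $G$ acts on this set, and a fixed point is an extension of the $H$-torsor $P$ to $\Zbar$. The obstruction to a fixed point is a class in
\begin{equation}\label{eq:obstruction}
H^1\bigl(G,\Hom(S^{\rm gp},\Div)\bigr).
\end{equation}
Taking roots of order $|G|$ a second time multiplies this class by $|G|$, and so kills it. We may thus fix an $H$-torsor $\overline P$ on $\Zbar$ that extends $P$.

\step{Step 2: a dilatation along the stratum}
Let $v$ be the sum of the primitive ray generators of $\sigma_\alpha$. Then $\deg m=\langle m,v\rangle$ is a $G$-invariant grading of $S$, which is positive on $S\smallsetminus\{0\}$. Choose $q_0\geq 1$ such that $S$ is generated in degrees at most $q_0$.

For $q\geq1$, let $\cI_q$ be the ideal sheaf on $U\smallsetminus K$ that is the unit ideal away from $Z$ and is generated, \'etale locally along $Z$, by the monomials of degree at least $q$. In particular $\cI_1$ is the ideal of $Z$. As $\phi$ is flat, $\cI_q/\cI_{q+1}$ is the vector bundle on $Z$ associated to $P$ and the representation $k[S]_q$ of $H$. So $\overline P$ extends it to a vector bundle $\cE_q$ on $\Zbar$.

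The inclusion $j\colon U\smallsetminus K\to\cX\smallsetminus K$ is affine, so $j_*$ is exact. For $1\leq q\leq q_0$, choose a coherent subsheaf $\cJ_q\subseteq j_*\cI_q$ that restricts to $\cI_q$ and whose image in $j_*(\cI_q/\cI_{q+1})$ is $\cE_q$. Any sufficiently large coherent subsheaf of the preimage of $\cE_q$ will do. For an integer $n$, let $\cX'\to\cX$ be the blowup of the fractional ideal
\[
\cO_{\cX}+\sum_{q=1}^{q_0}\cJ_q(nqE),
\]
which is trivial away from $E$. We claim that, for large $n$, the stack $\Zbar$ lifts to $\cX'$ and $\phi$ extends smoothly to a neighborhood of it.

\step{Step 3: the local calculation}
Cover $\Zbar$ by finitely many \'etale charts $\Spec R\to\cX\smallsetminus K$, such that $E$ has an equation $e$ and $\overline P$ is trivial over $R/I$, where $I$ is the ideal of $\Zbar$. Fix such a chart and a trivialization.

The trivialization lifts $\phi|_{\Spec R_e/I_e}$ to the origin of $V$. This lift extends to the henselization of $(R_e,I_e)$. Indeed, a lift to $\cA_\alpha$ is a section of an \'etale sheaf, so it extends by \cite[Tag 09ZH]{Stacks}, and a trivialization of a $T$-torsor extends as well. So there is an \'etale $R_e$-algebra $B$ with $B/IB=R_e/I_e$, and a lift $\xi\colon\Spec B\to V$ of $\phi$. Write $\xi^m\in B$ for the pullback of the monomial $m\in S$. The $\xi^m$ of degree at least $q$ generate $\cI_qB$, and those of degree $q$ give a basis of $\cE_q$ over $R/I$.

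Let $J_q\subseteq R_e$ be the module of sections of $\cJ_q$. One chart of $\cX'$ is the spectrum of
\[
R'=R\bigl[e^{-nq}J_q : 1\leq q\leq q_0\bigr]\subseteq R_e .
\]
Let $J\subseteq R'$ be the ideal generated by the $e^{-nq}J_q$. There is an integer $s$, independent of $n$, with $e^sI\subseteq J_1$. Thus $IR'\subseteq e^{n-s}J$. It follows that $R/I\to R'/J$ is defined and surjective for $n\geq s$. It is injective because $R/I\to R_e/I_e$ is. So $J$ defines the closure of $Z$ in $\Spec R'$, and this closure maps isomorphically to $\Spec R/I$.

Let $R^h$ be the henselization of $R'$ along $J$, and put $J^h=JR^h$. For large $n$, Lemma \ref{lem:hensel} gives $\theta\colon B\to R^h_e$. Since $B=R_e+IB$, the order of the pole of $\theta(b)$ along $e$ is bounded independently of $n$, for each $b\in B$. Any element $b$ of $\cI_{q+1}B$ is a $B$-linear combination of products of elements of modules $J_{q_1},\ldots,J_{q_l}$ with $q_1+\cdots+q_l\geq q+1$. Such a product lies in $e^{n(q+1)}J$. Therefore
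\begin{equation}\label{eq:estimate}
e^{-nq}\theta(b)\in eJ^h\qquad\text{for fixed } b\in\cI_{q+1}B\text{ and all large }n.
\end{equation}

Put $y^m=e^{-n\deg m}\theta(\xi^m)$. For $q\leq q_0$, the module $J_q$ and the $\xi^m$ of degree $q$ span the same $R$-submodule of $\cI_qB/\cI_{q+1}B$. Express each of these $\xi^m$ through generators of $J_q$, and conversely, and apply \eqref{eq:estimate} to the finitely many error terms. We find that, for large $n$, the $y^m$ with $m\neq0$ lie in $J^h$ and generate it modulo $eJ^h$. By Nakayama's lemma, they generate $J^h$ at all primes containing $e$. They also generate it at the other primes, because the $\xi^m$ generate $IB$.

Hence the $y^m$ define a morphism $y\colon X_1\to V$ on an \'etale neighborhood $X_1$ of $\Spec R/I$ in $\Spec R'$, with $y^{-1}(0)=\Spec R/I$. This fiber is smooth. So, at each of its closed points, the completed local ring of $X_1$ is a quotient of $k[[S]][[z_1,\ldots,z_{\dim Z}]]$. Both rings have dimension $\dim U$, and the latter is a domain, so they are equal. Thus $y$ is smooth along $y^{-1}(0)$. Moreover $e$ is a nonzerodivisor on this fiber, so $\{e=0\}$ is flat over $V$ along it. We shrink $X_1$ so that both properties hold everywhere.

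Away from $E$, the morphisms $y$ and $\xi$ differ by the action of $T$. So $X_1\to V\to\cA$ is a smooth extension of $\phi$, and $U$ is dense in its fibers.

\step{Step 4: conclusion}
Choose $n$ large enough for all charts. By Lemma \ref{lem:unique}, the local extensions glue with $\phi$ to a smooth morphism on an open substack of $\cX'$. The preimage of $\cY_i$ is now $K\cup\Zbar$. It is closed, because $\cX'\to\cX$ is representable and separated. This completes the induction.

No roots are taken at a cone with trivial automorphism group, and the cones are treated in order of non-increasing dimension. This proves (a).

For (b), we show that the roots in Step 1 can be omitted. Let $O$ be the henselization of the local ring of $\Zbar$ at the generic point of a component of $\Zbar\smallsetminus Z$. The composition $\Spec O\to X_0\to\cA$ sends the closed point to a cone $\beta$ with $G_\beta$ trivial. As $\cA_\beta\to\cA$ is \'etale and is an isomorphism over $\beta$, this composition lifts to $\cA_\beta$. The generic point of $\Spec O$ lies over the original $U$, and it lands in the orbit of some morphism $\alpha\to\beta$. So the $G$-torsor $Z'$ is trivial over the fraction field of $O$. By purity $Z'$ extends to a $G$-torsor $\Zbar'$, and $G$ permutes the components of $\Zbar'\smallsetminus Z'$ freely. Then $\Hom(S^{\rm gp},\Div)$ is an induced $G$-module, and the group \eqref{eq:obstruction} vanishes.
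\end{proof}

\section{Projective realizations}\label{sec:projective}

This section contains the proof of Theorem \ref{thm:realization}. We treat its two parts together.

\subsection{The conditions are necessary}
Here the characteristic is arbitrary. Let $X\to\cA$ be a tropicalization of a projective variety of dimension $d$. By Lemma \ref{lem:strata}, each $X^\alpha$ is a nonempty normal projective scheme of dimension $d-\dim\alpha$, on which $G_\alpha$ acts freely. In particular $\dim\alpha\leq d$.

If the fibers are connected and $\dim\alpha=d$, then $X^\alpha$ is a point, so $G_\alpha$ is trivial. If the tropicalization is universal, then all $X^\alpha$ are simply connected by Theorem \ref{thm:criterion}. So the fibers are connected, and $X^\alpha\cong\PP^1$ when $\dim\alpha=d-1$. Every automorphism of $\PP^1$ has a fixed point, so $G_\alpha$ is trivial in this case too.

\subsection{Removing the orbifold points}
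For the converse in characteristic zero, we may assume that $k=\overline{\mathbb Q}\subseteq\mathbb C$. Call a cone \emph{deep} if it has dimension $d$ in case (i), or dimension at least $d-1$ in case (ii). By assumption, deep cones have trivial automorphism groups.

The scheme given by Proposition \ref{prop:affine} is a variety, since $\cC$ is connected. Compactify it by Proposition \ref{prop:compact}. We obtain a projective Deligne--Mumford stack $\cX$, smooth over $\cA$, with trivial stabilizers over the deep cones. Each fiber is smooth and contains a simply connected rational variety as a dense open subset.

Let $\cE$ be a vector bundle on which the stabilizers of $\cX$ act faithfully. Following \cite{KV}, consider
\[
\cP=\PP\bigl((\cE\oplus\cO)^{\oplus(d+4)}\bigr)\longrightarrow\cX .
\]
Each eigenspace of a nontrivial stabilizer element has codimension at least $d+4$. So the locus of points with nontrivial stabilizer has codimension at least $d+4$ in every fiber of $\cP\to\cX$. Its complement $Q$ is an open subvariety of the projective coarse space $\overline Q$ of $\cP$. It has the following properties.
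\begin{itemize}
\item The set $\overline Q\smallsetminus Q$ has dimension less than $c=\dim Q-d$.
\item The morphism $Q\to\cA$ is smooth. Its fibers are rational and, by purity, simply connected.
\item The preimage $K\subseteq Q$ of the deep cones is projective.
\end{itemize}

\subsection{Prescribing the deep strata}
For each cone $\alpha$ of dimension $d$, choose a point $p_\alpha$ in its stratum of $Q$. In case (i), let $C$ be the set of these points.

In case (ii), let $\beta$ be a cone of dimension $d-1$. The orbit closures that define $Q^\beta$ have dimension at most one, so $Q^\beta$ and the divisor $Q^\beta\smallsetminus Q^\beta_\circ$ are smooth. The variety $Q^\beta$ is projective, unirational, and of dimension at least three. On such a variety there is a smooth rational curve through any finite set of points, with general tangent directions at these points (see \cite[II.1 and IV.3.9]{Kol96}). Choose such a curve $C_\beta$ that meets $Q^\beta_\circ$ and passes through all points above the $p_\alpha$, transversally to $Q^\beta\smallsetminus Q^\beta_\circ$ at each of them. Let $C\subseteq K$ be the reduced union of the points $p_\alpha$ and the curves $\nu_\beta(C_\beta)$.

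\begin{lemma}\label{lem:transverse}
Let $p$ be one of the $p_\alpha$, or a general point of one of the curves $\nu_\beta(C_\beta)$. The ideal of $C$ at $p$ contains $c$ functions whose differentials are independent on the stratum of $Q$ through $p$.
\end{lemma}

\begin{proof}
At a general point of $\nu_\beta(C_\beta)$, we have a smooth curve in a smooth stratum of dimension $c+1$. In case (i), we have a point in a smooth stratum of dimension $c$. It remains to consider $p=p_\alpha$ in case (ii).

The completed local ring of $Q$ at $p$ is $k[[S_\alpha]][[z_1,\ldots,z_c]]$. Since the groups $G_\beta$ are trivial, $C$ has exactly one branch at $p$ for each facet $\tau$ of $\sigma_\alpha$. Let $x_\tau$ be the primitive monomial on the ray dual to $\tau$. By transversality this branch is a graph $z=h_\tau(x_\tau)$ with $h_\tau(0)=0$, and $x_\tau$ vanishes on the other branches. So the $c$ entries of $z-\sum_\tau h_\tau(x_\tau)$ lie in the completed ideal of $C$. Approximating them by elements of the ideal proves the lemma.
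\end{proof}

\subsection{Proof of Theorem \ref{thm:realization}}
Let $X_0\subseteq\overline Q$ be the intersection of $c$ general hypersurfaces of large degree containing $C$. The linear system of these hypersurfaces embeds $\overline Q\smallsetminus C$. So $X_0$ is contained in $Q$, and by Bertini's theorem it is transverse to all strata away from $C$. By Lemma \ref{lem:transverse}, it is also transverse at the $p_\alpha$ and at the generic points of $C$. The morphism $X_0\to\cA$ is smooth wherever $X_0$ is transverse to the strata.

We use the following form of the Lefschetz theorem \cite[Part II, Section 1.2]{GM}. Let $Y$ be a smooth connected complex variety with a quasi-finite morphism to projective space, and let $Y'$ be the preimage of a general linear subspace of codimension $c$. Then $\pi_j(Y')\to\pi_j(Y)$ is bijective for $j<\dim Y-c$.

Apply this to $Y=Q^\gamma_\circ$, where $\gamma$ is not deep. This variety is simply connected by Lemma \ref{lem:strata}, and $\dim Y-c=d-\dim\gamma$. Hence $(X_0)^\gamma_\circ$ is nonempty and connected in case (i), and simply connected in case (ii).

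Let $F\subseteq X_0\cap K$ be the union of the following closed sets:
\begin{itemize}
\item the locus where $X_0\to\cA$ is not smooth,
\item the closure of $(X_0\cap K)\smallsetminus C$, and
\item the finitely many points over cones of dimension $d$, other than the $p_\alpha$.
\end{itemize}
By transversality, $X_0\cap K$ agrees with $C$ near the generic points of $C$. The same holds near $p_\alpha$ in case (ii), where both have one branch for each facet of $\sigma_\alpha$. So $F$ contains none of these points.

Put $U=X_0\smallsetminus F$. Then $U\to\cA$ is smooth and surjective. The scheme $U^\gamma_\circ$ equals $(X_0)^\gamma_\circ$ if $\gamma$ is not deep, and it is a point if $\dim\gamma=d$. For the remaining deep cones it is a dense open subset of $C_\gamma\cong\PP^1$. In particular all fibers are connected, and $U$ is a variety of dimension $d$.

Since $F$ lies over deep cones, Proposition \ref{prop:compact}(b) applies to the closure of $U$ in $X_0$. It yields a projective variety $X$ with a tropicalization $X\to\cA$, such that each $X^\gamma$ is a normal projective variety containing $U^\gamma_\circ$ as a dense open subset. This proves (i). In case (ii), each $X^\gamma$ is a point, is $\PP^1$, or has a simply connected dense open subset. So $X\to\cA$ is universal by Theorem \ref{thm:criterion}.

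Finally, $\cA$ is defined over $\mathbb Z$. So $X\to\cA$ spreads out to a smooth surjective morphism from a projective scheme over the ring of integers of a number field, with finitely many primes inverted. The framed strata are then flat and projective over this ring, with geometrically normal fibers. Connectedness and simple connectedness therefore pass from the geometric generic fiber to all geometric fibers \cite[X.1.2 and X.2.4]{SGA}. This proves the theorem in all sufficiently large characteristics. \qed

\end{document}
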